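\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
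\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\ok}{\overline{k}}
\newcommand{\oF}{\overline{\FF}_q}
\newcommand{\laurent}[2]{#1(\!(#2)\!)}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Algebraic zeros of $v$-adic multiple polylogarithms]{On multiple polylogarithms in characteristic $p$: the algebraic zeros at a finite place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all algebraic zeros of each $v$-adic Carlitz multiple polylogarithm, for every index, every $q$ and every finite place $v$ of $\FF_q(\theta)$. They form an explicit list which does not depend on $v$. This replaces the simultaneous vanishing principle of Chang and Mishiba by a criterion for a single value. It also answers their question whether vanishing survives the deletion of the first variable. In general it does not, but it always survives the deletion of the last variable.
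\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The $p$-adic logarithm vanishes at a unit only if that unit is a root of unity. In higher weight no such description of the algebraic zeros of $p$-adic polylogarithms is available. Even the non-vanishing of the $p$-adic zeta values at odd integers $n\geq 3$ is open in general. Over function fields, the question for zeta values was settled by Goss \cite{Go79} and Yu \cite{Yu91}. The aim of this paper is to settle it for the Carlitz multiple polylogarithms (CMPLs) at algebraic points.

\subsection{Simultaneous vanishing in function fields}
Let $A=\FF_q[\theta]$, where $q$ is a power of the prime $p$, and let $k$ be its fraction field. Let $v\in A$ be a monic prime. Fix embeddings of $\ok$ into $\CC_v$ and $\CC_\infty$, the completed algebraic closures of $k_v$ and $k_\infty$. Put $L_0=1$ and $L_i=(\theta-\theta^q)\cdots(\theta-\theta^{q^i})$. The CMPL of index $\fs=(s_1,\dots,s_r)\in\NN^r$, due to Anderson and Thakur \cite{AT90} for $r=1$ and to Chang \cite{C14} in general, is
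\[
\Li_{\fs}(z_1,\dots,z_r)=\sum_{i_1>\cdots>i_r\geq0}\frac{z_1^{q^{i_1}}\cdots z_r^{q^{i_r}}}{L_{i_1}^{s_1}\cdots L_{i_r}^{s_r}}.
\]
Summing over $i_1\geq\cdots\geq i_r\geq 0$ instead gives the star version $\Li^\star_\fs$ (CMSPL). An $\infty$-adic value $\Li_\fs(\bu)$ is \emph{Eulerian} if it lies in $k\tilde\pi^{s_1+\cdots+s_r}$, where $\tilde\pi$ is a fundamental period of the Carlitz module $\bC$.

Chang and Mishiba \cite{CM19} extended both series to the $v$-adic closed unit polydisc. For $\bu\in(\ok^\times)^r$ in this polydisc they proved \cite[Thm.~5.1.2, Cor.~5.1.3]{CM19} that the $r$ equations
\begin{equation}\label{E:CM}
\Li_{(s_i,\dots,s_r)}(u_i,\dots,u_r)_v=0\qquad(1\leq i\leq r)
\end{equation}
hold together if and only if a certain point of a $t$-module is torsion. When $|u_i|_\infty<q^{s_iq/(q-1)}$ for all $i$, this is also equivalent to $\Li_\fs(\bu)$ being Eulerian. The Eulerian property passes from an index to its tails \cite{CPY19}, and they left open whether likewise the first equation in \eqref{E:CM} implies the others \cite[\S1.3]{CM19}.

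Much has been learned since then. Chang, Chen and Mishiba \cite{CCM22} showed that the $v$-adic values satisfy all algebraic relations of the $\infty$-adic ones. Chen \cite{Ch23} proved a $v$-adic form of the criterion of Anderson, Brownawell and Papanikolas \cite{ABP04}. He deduced that the $v$-adic values are graded by weight when $\deg v=1$, and Tsui \cite{Ts26} extended this to all $v$ (he also reports an independent proof by Adam and Estienne). In particular each value is zero or transcendental. Matsuzuki \cite{M26} compared $v$-adic and $\infty$-adic transcendence degrees for $\deg v=1$. In depth one, Chen and Harada \cite{CH23} gave sufficient conditions for linear independence. Chen, Huang and Namoijam \cite{CHN26} gave an algorithm that tests the torsion condition at a given point. These results do not list the points at which a value vanishes.

\subsection{Vanishing of a single value}
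For a pair $(\fs,\bu)\in\NN^r\times(\ok^\times)^r$ put $n_0=0$, $\kappa_0=1$ and
\[
n_j=s_1+\cdots+s_j,\qquad \kappa_j=u_j\kappa_{j-1}^q=u_1^{q^{j-1}}\cdots u_{j-1}^qu_j\qquad(1\le j\le r).
\]
These numbers determine the pair. Let $\Lambda\subset\ok$ be the set of torsion points of $\bC$. The \emph{order} of such a point is the monic generator of its annihilator, regarded as an element of $A$. We count $1$ as a power of $p$.

\begin{definition}\label{D:special}
The pair $(\fs,\bu)$ is \emph{special} if there is an $\ell$ with $1\leq\ell\leq r$ such that
\begin{enumerate}
\item[(0)] for each $j<\ell$, $n_j$ is a power of $p$ and $\kappa_j=\lambda_j^{n_j}$ for some $\lambda_j\in\Lambda$ whose order has degree one,
\end{enumerate}
and such that one of the following holds.
\begin{enumerate}
\item[(I)] $n_\ell$ is a power of $p$ and $\kappa_\ell=\lambda^{n_\ell}$ for some $\lambda\in\Lambda$. For all $j>\ell$ we have $n_j=qn_{j-1}$ and $u_j\in\FF_q^\times$.
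\item[(II)] For some power $e$ of $p$ we have $n_j=e(q^{j-\ell+1}-1)$ and $\kappa_j\in\FF_q^\times$ for all $j\geq\ell$.
\item[(III)] $q=2$, and (I) holds except that $u_j=w^{n_j}$ for one $j>\ell$. Here either $\lambda$ has order $P^2$ with $\deg P=1$ and $w^2+w=1/P$, or $\lambda$ has order $P=\theta^2+\theta+1$ and $1/P\in\{w^3+w^2,\ w^3+w\}$.
\end{enumerate}
The pair is \emph{basic} if it is of type (I) or (II) with $\ell=1$.
\end{definition}

In \S\ref{S:cont} we extend $\Li_\fs(\bu)_v$ to all $\bu$ with $|\kappa_j|_v\leq1$ for every $j$. This region contains the closed unit polydisc, and for each $v$ it contains all special points. Our main result, Theorem~\ref{T:main}, says that on the whole region
\[
\Li_\fs(\bu)_v=0\iff(\fs,\bu)\text{ is special},
\]
and that the value is transcendental otherwise. We point out three consequences.

First, the zeros do not depend on $v$, and most indices have none. For example, if some $n_j$ is neither of the form $p^a$ nor of the form $p^a(q^m-1)$, then all the values $\Li_\fs(\bu)_v$ above are transcendental.

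Second, the question of Chang and Mishiba has a negative answer. If $\xi^{q-1}=-\theta$, then for every $q$ and $v$,
\[
\Li_{(1,q^2-1)}(\xi,\theta^q)_v=0\qquad\text{and}\qquad\Li_{q^2-1}(\theta^q)_v\neq0.
\]
Indeed $\kappa_2=(-\xi)^{q^2}$, so the first pair is of type (I) with $\ell=2$, while the second is not special. Vanishing is inherited in the opposite direction:
\[
\Li_{(s_1,\dots,s_r)}(u_1,\dots,u_r)_v=0\ \Longrightarrow\ \Li_{(s_1,\dots,s_j)}(u_1,\dots,u_j)_v=0\quad(1\le j\le r).
\]

Third, the $\infty$-adic counterpart of a single vanishing is that $\tilde\pi$ divides $\Li_\fs(\bu)$ in the algebra of CMPL values (Corollary~\ref{C:infty}). The system \eqref{E:CM} accounts only for the basic pairs.

The proof uses a deformation of $\Li_\fs(\bu)$, regarded as a formal series in $1/t$. In \S\ref{S:comp}, which is the core of the paper, we show that it depends linearly on the deformations of the shorter initial segments only if the pair is special. The tools are Newton polygons at all places, differentiation in $\theta$, and the product formula. In \S\ref{S:cont} we continue the series $v$-adically to $t=\theta$, and we lift relations among its values by the method of \cite{ABP04,Ch23}. The two parts are combined in \S\ref{S:main}.

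\section{Preliminaries}

\subsection{Notation}\label{SS:notation}
The following symbols are used throughout.

\medskip
\begin{tabular}{l@{\quad$=$\quad}p{4.4in}}
$T_i$, $T$ & $t-\theta^{q^i}$ and $T_0=t-\theta$, where $t$ is a variable.\\
$f^{(i)}$ & the series $f$ with its coefficients raised to the power $q^i$.\\
$\cR$ & the ring of $f\in\ok(t)$ whose finite poles lie in $\oF$.\\
$[n]$ & the largest power of $p$ dividing $n$.\\
$\fo$ & $\FF_q[\![1/\theta]\!]\subset k_\infty$, where $|\theta|_\infty=q$.\\
$\xi$ & a fixed element of $\CC_\infty$ with $\xi^{q-1}=-\theta$.\\
$\cO_v$ & the closed unit disc of $\CC_v$.\\
\end{tabular}
\medskip

An \emph{infinite place} is a $k$-embedding of $\ok$ into $\CC_\infty$. A \emph{finite place} is one into $\CC_{v'}$ for some prime $v'$. ``Integral'' means integral over $A$. For $\alpha\in\ok^\times$ let $\av(\alpha)$ be the mean of $\log_q|\cdot|_\infty$ over the conjugates of $\alpha$. Then $\av(\alpha\beta)=\av(\alpha)+\av(\beta)$. If $\alpha$ is integral, then $\av(\alpha)\geq0$, with equality only for units. An integral element with $|\alpha|\leq1$ at all infinite places lies in $\oF$.

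\subsection{Deformations of CMPLs and CMSPLs}
Fix $(\fs,\bu)$. For $0\le i\le j\le r$, the \emph{segment} $(i,j]$ is the pair $((s_{i+1},\dots,s_j),(u_{i+1},\dots,u_j))$. We call $(0,j]$ a \emph{head} and $(i,r]$ a \emph{tail}. Following \cite{P08,AT09,C14} we put
\[
\cL_{i,j}=\sum_{\nu_{i+1}>\cdots>\nu_j\geq0}\ \prod_{a=i+1}^{j}\frac{u_a^{q^{\nu_a}}}{(T_1\cdots T_{\nu_a})^{s_a}},\qquad
\cL_i^\star=\sum_{0\leq\nu_{i+1}\leq\cdots\leq\nu_r}\ \prod_{a=i+1}^{r}\frac{u_a^{q^{\nu_a}}}{(T_1\cdots T_{\nu_a})^{s_a}},
\]
with $\cL_{i,i}=\cL_r^\star=1$. Here the sums are taken in $\ok[\![1/t]\!]$, so no convergence hypothesis is needed. Write
\[
\cL_j=\cL_{0,j},\qquad h_j=T^{-n_j}\cL_j,\qquad F_j=u_jh_{j-1}^{(1)}.
\]
For $1\le j\le r$ and $0\le i<r$ we have
\begin{gather}
T^{n_j}h_j=h_j^{(1)}+F_j,\label{E:h}\\
\cL_i^\star=T_1^{n_i-n_r}(\cL_i^{\star})^{(1)}+u_{i+1}\cL_{i+1}^\star,\label{E:star}\\
\sum_{a=i}^r(-1)^a\cL_{i,a}\cL_a^\star=0.\label{E:inv}
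\end{gather}
The first two follow by separating the terms whose smallest summation index is $0$. The third is \cite[Lem.~4.2.1]{CM19}, whose proof only rearranges the indices.

Comparing degrees in $t$ shows that \eqref{E:h} and \eqref{E:star} determine $h_j$ and $\cL_i^\star$ in $\laurent{\ok}{1/t}$. It also shows that $h_j$ and $F_j$ have leading coefficient $\kappa_j$. Note that twisting is $\FF_q(t)$-linear.

\begin{lemma}\label{L:poles}
If $B\in\ok[t]$, $F\in\cR$ and $h\in\ok(t)$ satisfy $Bh=h^{(1)}+F$, then $h\in\cR$.
\end{lemma}

\begin{proof}
If $\alpha\notin\oF$ is a pole of $h$, then $\alpha^q$ is a pole of $h^{(1)}$, and hence of $h$. Iterating gives infinitely many poles.
\end{proof}

\subsection{Torsion points and special pairs}\label{SS:torsion}
Recall that $\bC_t(z)=\theta z+z^q$. We use the following classical facts (see \cite[Chs.~12--13]{R02}). Let $a$ be monic and nonconstant. The $\varphi(a)=\#(A/a)^\times$ points of order $a$ are integral and conjugate over $k$. They are units, unless $a$ is a power of a prime $P$, in which case their norm is $\pm P$. Thus $\av(\lambda)$ is $0$ or $\deg P/\varphi(a)$, and
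\begin{equation}\label{E:av}
\av(\lambda)\leq \frac{2}{q^2-1}\quad\text{if the order of $\lambda$ has degree at least }2.
\end{equation}
Moreover $\Lambda=\exp_\bC(k\tilde\pi)\subset\xi\fo$ at every infinite place. A point of order $a$ equals $\exp_\bC(\tilde\pi/a)$ at some infinite place, where it has absolute value $q^{1-\deg a}|\xi|$.

\begin{lemma}\label{L:torsion}
\begin{enumerate}
\item An integral element lying in $\xi\fo$ at every infinite place belongs to $\Lambda$.
\item A nonzero $\lambda\in\Lambda$ has $|\lambda|=|\xi|$ at some infinite place, unless $q=2$ and $\lambda=1$.
\item Let $\lambda,w$ be as in \textup{(III)}, and let $a$ be the order of $\lambda$. Then $w\,\bC[a]\subset\Lambda$ and $w\lambda$ is a unit. Also $|w|=1$ at some infinite place and $|w|<1$ at another.
\item Let $\lambda\in\Lambda$ have order $a$ with $\deg a\geq2$. Suppose that $w\in\ok\smallsetminus\FF_q$ lies in $\fo$ at every infinite place and that $w\lambda$ is integral. Then $q=2$, and $\lambda,w$ are as in \textup{(III)}.
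\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\bC_t(\xi z)=\xi\theta(z-z^q)$, the hypothesis is preserved by $\bC_t$. Only finitely many elements of a given finite extension of $k$ satisfy it.

(2) Otherwise $|\lambda|\leq|\xi|/q\leq1$ at every infinite place. This forces $q=2$ and $\lambda\in\oF\cap k_\infty=\FF_2$.

(3) Put $d=\varphi(a)\in\{2,3\}$. Let $V$ be the $\FF_2$-span of the inverses of the points of order $a$. These points are the roots of $X^d+PX+P$. Their inverses are the roots of $X^d+X^{d-1}+1/P$ and have sum $1$. So $V\smallsetminus\FF_2$ is exactly the set of $w$ in (III).

If $\mu$ has order $a$, then $\mu^{-1}\bC[a]$ is spanned by $1$ and $\theta+\mu$. As $1,\theta\in\Lambda$ for $q=2$, we get $V\cdot\bC[a]\subset\Lambda$. The equations for $w$ are irreducible, by Eisenstein's criterion for $1/w$. They give $\av(w)=-\av(\lambda)$, and their Newton polygons give the last claim. They also show that $V$ has elements of absolute values $1,\dots,2^{1-d}$. Hence $V\to\fo/\theta^{-d}\fo$ is bijective.

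(4) The element $\lambda^q(w^q-w)$ is nonzero and integral, and $|w^q-w|\leq1/q$ at all infinite places. Hence $q\av(\lambda)\geq1$. By \eqref{E:av} we have $q=2$. So $a$ is a power of a prime $P$ with $\varphi(a)\leq2\deg P$, which leaves only the orders in (III). With $d$ and $V$ as above, $\beta=\prod_{w'\in V}\lambda(w-w')$ is integral. At each infinite place, $2^{d-i}$ of the $w'$ are congruent to $w$ modulo $\theta^{-i}$, for $1\le i\le d$. If $\beta\neq0$, then $\av(\beta)\leq2^d\av(\lambda)-(2^d-1)$. This bound is $2-3$ for $d=2$ and $16/3-7$ for $d=3$. Both are negative, so $\beta=0$ and $w\in V$.
\end{proof}

For $\mu\in\Lambda$ and $m\geq0$ put
\[
g_\mu=\sum_{i\geq0}\bC_{t^i}(\mu)t^{-i-1},\qquad\Gamma_m=T_0\cdots T_{m-1}.
\]
Then $Tg_\mu=g_\mu^{(1)}+\mu$. The coefficients of $g_\mu$ are eventually periodic, so $g_\mu$ is an $\FF_q(t)$-linear combination of the points $\bC_{t^i}(\mu)$.

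\begin{proposition}\label{P:rational}
If $(\fs,\bu)$ is special, then so are its nonempty heads, and $h_1,\dots,h_r\in\cR$. More precisely:
\begin{enumerate}
\item if the condition in \textup{(0)} holds for all indices up to $j$, then $h_j\in\kappa_j\FF_q(t)^\times$;
\item in type \textup{(II)}, $h_j\in\Gamma_{j-\ell+1}^e\FF_q(t)^\times$ for $j\geq\ell$;
\item in types \textup{(I)} and \textup{(III)}, $F_j$ and $h_j$ lie in the $\FF_q(t)$-span of $\{\mu^{n_j}:\mu\in\Lambda\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The claim about heads is clear. If $N$ is a power of $p$ and $F=\sum c_\mu\mu^N$ with $c_\mu\in\FF_q(t)$, then $h=\sum c_\mu g_\mu^N$ solves $T^Nh=h^{(1)}+F$. This gives (3) by induction on $j$. In type (III) only points of $\bC[a]$ occur between $\ell$ and the exceptional index, and there we use Lemma~\ref{L:torsion}(3). It also gives (1), since $g_\mu=\mu/(t-\epsilon)$ when $\bC_t(\mu)=\epsilon\mu$ with $\epsilon\in\FF_q$. Finally, (2) follows from the $e$-th power of the identity
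\[
T^{q^m-1}\Gamma_m=\Gamma_m^{(1)}+(t^{q^m}-t)\Gamma_{m-1}^{(1)}.\qedhere
\]
\end{proof}

\section{Computation on the deformation series}\label{S:comp}
The goal of this section is Theorem~\ref{T:functional}, a strong converse of Proposition~\ref{P:rational}. The prime $v$ plays no role here.

\subsection{Newton polygons}
Fix a place. Let $f=\sum_{i\in\ZZ}a_it^i\neq0$ converge on $1<|t|<\infty$. For $x\geq0$ put $\|f\|_x=\sup_i|a_i|q^{ix}$. For $x>0$, the exponents attaining the supremum are \emph{dominant at $x$}. Let $\delta_x^-(f)$ and $\delta_x^+(f)$ be the least and the largest of them. The \emph{gap} of $f$ at $x$ is the largest difference between consecutive dominant exponents, or $0$ if there is only one.

The norms are multiplicative, and $\delta_x^\pm(f)$ are the one-sided derivatives of the convex function $\log_q\|f\|_x$. The number of \emph{zeros at $x$}, that is, on the circle $|t|=q^x$, is $\delta_x^+(f)-\delta_x^-(f)$. Since $\|f^{(1)}\|_x=\|f\|_{x/q}^q$, we have
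\begin{equation}\label{E:slope}
\delta_x^+(f^{(1)})=\delta_{x/q}^+(f)\leq\delta_x^-(f).
\end{equation}

\begin{lemma}\label{L:gap}
Let $Bh=h^{(1)}+F$, with $B\in\ok[t]$ nonconstant and $h,F\in\cR$ nonzero. Let $x_0>0$, and suppose that the gap of $F$ at $x$ is less than $\delta_x^-(B)$ for all $x\geq x_0$. Then $\|h^{(1)}\|_x<\|F\|_x$ for all $x\geq x_0$. In particular $Bh$ and $F$ have the same dominant exponents there.
\end{lemma}

\begin{proof}
The inequality holds for large $x$, since $\deg h<\deg F$. Suppose that it fails for some $x\geq x_0$, and take the largest such $x$. By continuity $\|h^{(1)}\|_x=\|F\|_x=\|Bh\|_x$. By \eqref{E:slope},
\[
\delta_x^-(Bh)-\delta_x^+(h^{(1)})\geq\delta_x^-(B)>0.
\]
So the dominant exponents of $F$ are those of $h^{(1)}$ followed by those of $Bh$. Its gap is then at least $\delta_x^-(B)$, a contradiction.
\end{proof}

Call a nonzero $F\in\cR$ \emph{$n$-admissible} if
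\begin{itemize}
\item at each finite place it has no zero at any $x>0$, and
\item at each infinite place it has no zero at $0<x<q$, and all its gaps are less than $n$.
\end{itemize}

\begin{proposition}\label{P:newton}
Let $n\geq 1$, let $F$ be $n$-admissible with leading coefficient $\kappa$, and let $h\in\ok(t)$ satisfy $T^nh=h^{(1)}+F$. Let $N$ be the least power of $p$ with $N\geq n$.
\begin{enumerate}
\item $\kappa$ is integral, and $h^{(1)}$ is $(n+1)$-admissible.
\item At each infinite place there is a positive multiple $D$ of $N$ with
\[
\|h\|_0=|\xi|^n,\qquad\|F\|_0=|\xi|^{qn}q^{-D}.
\]
The function $h$ has no zero at $0<x<1$, has $D-n$ zeros at $x=1$, and has as many zeros as $F$ at each $x>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $h\in\cR$ by Lemma~\ref{L:poles}. At a finite place $\delta_x^-(T^n)=n$ for all $x>0$. By Lemma~\ref{L:gap}, $h$ has no zero at $x>0$ and $\|h^{(1)}\|_x<\|F\|_x$. Letting $x\to0$ gives $|\kappa|^q\leq|\kappa|$, so $\kappa$ is integral.

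Now fix an infinite place. Lemma~\ref{L:gap} applies for $x>1$. There $h$ has the same gaps and the same number of zeros as $F$. Let $\sigma$ be the only dominant exponent of $F$ for $0<x<q$. Letting $x$ decrease to $1$ gives
\[
\|h^{(1)}\|_1\leq\|F\|_1=\|T^nh\|_1,\qquad\delta_1^+(T^nh)=\sigma.
\]
Write $\delta_1^-(T^nh)=\delta_1^-(h)=\sigma-D$. Then $D\geq n$, and $h$ has $D-n$ zeros at $1$.

As $T^nh$ has more than one dominant exponent at $1$, we must have $\|h^{(1)}\|_1=\|F\|_1$. By \eqref{E:slope} the dominant exponents of $h^{(1)}$ are at most $\sigma-D$. Hence they remain dominant in $T^nh=h^{(1)}+F$. It follows that $\sigma-D$ is the only dominant exponent of $h^{(1)}$, and that $T^nh$ has exactly two.

Put $t=\theta X$, rescale, and reduce modulo the maximal ideal of the valuation ring. Up to a monomial factor, $T^nh$ becomes a binomial $X^D-\epsilon$ divisible by $(X-1)^n$. Therefore $\epsilon=1$ and $N\mid D$. If the gap of $h$ at $1$ exceeded $n$, this binomial would be a sum of two nonzero multiples of $(X-1)^n$ with disjoint supports. It would then have at least four terms. So that gap is at most $n$.

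For $0<x<1$, the term of exponent $\sigma-D$ shows that $\|h^{(1)}\|_x>\|F\|_x$. So $T^nh$ and $h^{(1)}$ have the same norm and the same dominant exponents there. Thus $h$ has as many zeros at $x$ as at $x/q$. It has finitely many zeros in all, so it has none at $0<x<1$. Letting $x\to0$ gives $q^n\|h\|_0=\|h\|_0^q$. The equality of norms at $x=1$ gives $\|F\|_0=q^{-D}\|h\|_0^q$. This proves (2), and also the admissibility of $h^{(1)}$.
\end{proof}

Suppose that the head $(0,j-1]$ is special or empty. By Proposition~\ref{P:rational} and induction from $h_0=1$, we obtain
\begin{equation}\label{E:adm}
F_j\text{ is $n_j$-admissible, and }\|F_j\|_0=|u_j|\,|\xi|^{qn_{j-1}}\text{ at each infinite place.}
\end{equation}

\subsection{Differentiation with respect to $\theta$}
Fix an infinite place. As in \cite{ABP04}, put
\[
\Pi=\prod_{i\geq1}(1-t/\theta^{q^i}),\qquad\Omega=\xi^{-q}\Pi.
\]
Then $\Omega=T_1\Omega^{(1)}$ and $\tilde\pi\,\Omega(\theta)\in\FF_q^\times$.

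For a power $M$ of $p$, let $\cA_M$ be the ring of Laurent series converging on $1<|t|<\infty$ with coefficients in $k_\infty^M=\laurent{\FF_q}{\theta^{-M}}$. The derivation $\partial_M=d/d(\theta^M)$ acts on it coefficientwise, with kernel $\cA_{pM}$. The minimal polynomial of $\theta$ over $k_\infty^M$ is $t^M-\theta^M$. So if $f\in\cA_M$ vanishes at $\theta$ to order greater than $M$, then $(t^M-\theta^M)^2$ divides $f$ in $\cA_M$, and $(\partial_Mf)(\theta)=0$.

Any $W\in\cA_M$ with $\|W\|_0=1$ has a unique expansion
\[
W=c\,(1+w_1\theta^{-M}+w_2\theta^{-2M}+\cdots),\qquad c,w_\nu\in\laurent{\FF_q}{1/t}.
\]
We call $W$ \emph{$M$-rigid} if $\deg_t w_1>0$. If $W$ has no zero at $0<x<q$, then $\|W/c\|_q=1$, and so
\begin{equation}\label{E:degw}
\deg w_\nu\leq\nu M/q.
\end{equation}

\begin{proposition}\label{P:level}
In the situation of Proposition~\ref{P:newton}, fix an infinite place. Suppose that $Y:=F\Omega^n$ equals $yW$ with $y\in\CC_\infty$ and $W\in\cA_M$.
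\begin{enumerate}
\item If $M\leq N$, then $Y\in\cA_M$.
\item If $W$ is $M$-rigid, then $n\leq M$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\|W\|_0=1$, so that $|y|=\|Y\|_0=q^{-D}<1$. The series $H=T^nh\Omega^n$ vanishes at $\theta$ to order at least $n$, and $H-H^{(1)}=Y$. Solving coefficientwise gives
\begin{equation}\label{E:H}
H=\gamma+\sum_{i\geq0}Y^{(i)},\qquad\gamma\in\laurent{\FF_q}{1/t}.
\end{equation}
Since $W$ has no zero at $0<x<q$, all $W^{(i)}(\theta)$ with $i\geq 0$ have the same nonzero absolute value. So $H(\theta)=0$ takes the form $y=\beta_0+\sum_{i\geq1}\beta_iy^{q^i}$, with $\beta_i\in k_\infty$, $|\beta_0|=|y|$ and $|\beta_i|=1$ for $i\geq1$. The right side is a contraction of the disc of radius $|y|$. Iterating it from $0$ shows that $y\in k_\infty$.

Let $M'<n$ be a power of $p$ with $Y\in\cA_{M'}$. Then $H\in\cA_{M'}$ by \eqref{E:H}, and $\partial_{M'}H^{(1)}=0$. Therefore
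\begin{equation}\label{E:dY}
(\partial_{M'}Y)(\theta)=(\partial_{M'}H)(\theta)=0.
\end{equation}

(1) Suppose that $y\in k_\infty^{M'}$ with $M'<M$. Then $M'<n$ and $\partial_{M'}Y=(\partial_{M'}y)W$. By \eqref{E:dY} we get $y\in k_\infty^{pM'}$. Starting from $M'=1$, we reach $y\in k_\infty^M$.

(2) Suppose that $M<n$. By (1) and \eqref{E:dY}, $(\partial_MW/W)(\theta)=-\partial_My/y\in k_\infty^M$. On the other hand $|(W/c)(\theta)|=1$, and
\[
\partial_M(W/c)(\theta)=-\sum_{\nu\geq1}\nu\,w_\nu(\theta)\,\theta^{-(\nu+1)M}.
\]
By \eqref{E:degw}, the terms with $\nu\geq2$ have degree at most $-2M$ in $\theta$. The first term has degree $\deg w_1-2M$, where $0<\deg w_1<M$. So the degree of the sum is not divisible by $M$, a contradiction.
\end{proof}

\subsection{Extending a special pair}
In this subsection we assume that the head $(0,j-1]$ is special or empty. We write $n=n_j$, $n'=n_{j-1}$ and $Y=F_j\Omega^n$. There are three cases, and in each we define a power $M$ of $p$.
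\begin{enumerate}
\item[(A)] The condition in (0) holds for all indices less than $j$. Put $M=q[n]$.
\item[(B)] The head is of type (II), with $n'=e(q^m-1)$ and $m=j-\ell$. Put $M=\min(q[n+e],\,q^{m+1}[n])$.
\item[(C)] Neither (A) nor (B) holds. Put $M=q\min([n],n')$.
\end{enumerate}
In case (C) the head is of type (I) or (III), and the order of $\lambda$ has degree at least $2$. The combination $q=2$, $\lambda=1$, $\ell=j-1$ does not occur in (C), since it belongs to (B).

\begin{lemma}\label{L:rigid}
At every infinite place, $Y$ is a constant multiple of an element of $\cA_M$. At some infinite place it is a constant multiple of an $M$-rigid series.
\end{lemma}

\begin{proof}
For $a\geq 1$, the factor $(1-t/\theta^{q^i})^a$ is a polynomial in $\theta^{-q^i[a]}$ with linear coefficient $-(a/[a])t^{[a]}$. In case (A), $Y\in\CC_\infty^\times\FF_q(t)^\times\Pi^n$, so the claim follows. In case (B), $\Pi^n$ is replaced by
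\[
\prod_{1\le i\leq m}(1-t/\theta^{q^i})^{n+e}\prod_{i>m}(1-t/\theta^{q^i})^n.
\]
Only $i=1$ and $i=m+1$ can contribute to $w_1$, and at least one of them does. They contribute monomials of the distinct positive degrees $M/q$ and $M/q^{m+1}$, which cannot cancel.

Consider case (C). Fix an infinite place, let $\ell\leq i<j$, and put $N=n_i$. By Proposition~\ref{P:rational}(3) and the inclusion $\Lambda\subset\xi\fo$, we can write
\[
h_i=\xi^N\sum_{\nu\geq0}c_\nu\theta^{-\nu N},\qquad F_i=\xi^N\sum_{\nu\geq0}f_\nu\theta^{-\nu N},\qquad c_\nu,f_\nu\in\FF_q(t).
\]
Here $c_0\neq0$ by Proposition~\ref{P:newton}. Put $b_i=c_1/c_0$. Equation \eqref{E:h} gives
\[
f_0=t^Nc_0-c_1,\qquad f_1=(t^N+\epsilon)c_1-c_2,
\]
where $\epsilon=1$ if $q=2$ and $\epsilon=0$ otherwise. We draw three conclusions.

(a) If $\|F_i\|_0<|\xi|^N$, then $f_0=0$, so $b_i=t^N$.

(b) If $\|F_i\|_0=|\xi|^N$, then $D=N$ in Proposition~\ref{P:newton}, so $h_i$ has no zero at $0<x<q$. By \eqref{E:degw}, $\deg b_i<N$ and $\deg c_2\leq\deg c_0+N=\deg f_0$.

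(c) If $i>\ell$, $u_i\in\FF_q^\times$ and $\deg b_{i-1}>0$, then $\deg b_i>0$. Indeed, (b) applies by \eqref{E:adm}, and $f_1/f_0=b_{i-1}$. So $\deg f_1>\deg f_0\geq\deg c_2$, whence $\deg c_1=\deg f_1-N>\deg c_0$.

The ratio $\|F_i\|_0/|\xi|^N$ equals $|\lambda/\xi|^N$ for $i=\ell$, and $|u_i|$ for $i>\ell$. By (b) and Lemma~\ref{L:torsion}(2),(3), there is a place at which $\deg b_{j-1}<n'$. There is also a place at which $\deg b_{j-1}>0$. In type (I), choose one with $|\lambda|<|\xi|$, apply (a) at $i=\ell$, and then apply (c) repeatedly. In type (III), choose one with $|w|<1$ and start at the exceptional index.

Now $Y$ is a constant multiple of $c_0(1+b_{j-1}\theta^{-qn'}+\cdots)\Pi^n\in\cA_M$. If $[n]<n'$, this series is $M$-rigid at every place. Otherwise $w_1=b_{j-1}-(n/n')t^{n'}$. This has positive degree at the first of our two places if $p\nmid n/n'$, and at the second if $p\mid n/n'$.
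\end{proof}

\begin{proposition}\label{P:extend}
Let $N$ be a power of $p$ with $n\leq N\leq M$. Suppose that $\kappa_j$ is integral, and that $Y\in\cA_N$ and $\|Y\|_0\leq q^{-N}$ at every infinite place. Then the head $(0,j]$ is special.
\end{proposition}

\begin{proof}
By \eqref{E:adm}, at every infinite place
\begin{equation}\label{E:ubound}
\log_q|u_j|\leq\frac{qs_j}{q-1}-N.
\end{equation}
Note also that $n<N$ implies $[n]\leq N-n$.

\emph{Case} (A). Here $Y\in\kappa_j\xi^{-qn}\FF_q(t)^\times\Pi^n$. So $\kappa_j\in\xi^{qn}k_\infty^N$ and $\log_q|\kappa_j|\leq qn/(q-1)-N$ at every infinite place. Integrality gives $N-n\leq N/q$, and $N\le M$ gives $N/q\leq[n]$.

If $n<N$, these are equalities. Then $n=(q-1)[n]$ and $\kappa_j\in\oF\cap k_\infty=\FF_q$, which is type (II) with $\ell=j$. If $n=N$, then $\kappa_j^{1/N}\in\Lambda$ by Lemma~\ref{L:torsion}(1), which is type (I) with $\ell=j$.

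\emph{Case} (B). Now $u_j$ is integral. So \eqref{E:ubound} gives $s_j\geq N-N/q$, and hence $n'\leq N/q$. One of $[n]$ and $[n+e]$ is at most $e$, so $M\leq eq^{m+1}$. Thus
\[
e(q^m-1)\leq N/q\leq eq^m.
\]
If $N/q<eq^m$, then $q^m=2$ and $n=N=2e$. If $N/q=eq^m$, then $N\leq M$ shows that $eq^m$ divides $n+e=eq^m+s_j$, and we know that $N-N/q\le s_j<N$. In both situations $s_j=N-N/q$ and $(q-1)\mid n$. By \eqref{E:ubound} and $Y\in\cA_1$, we get $u_j\in\oF\cap k_\infty=\FF_q$. The first situation is type (I) with $\lambda=1$, and the second is type (II).

\emph{Case} (C). We have $\kappa_{j-1}=\mu^{n'}$, where $\mu\in\FF_q^\times\lambda$ in type (I) and $\mu=w\lambda$ in type (III). In the latter case $\mu$ is a unit in $\Lambda$, so its order is not a prime power. In both cases the order of $\mu$ has degree at least $2$. From $\av(\kappa_j)\geq0$, \eqref{E:ubound} and \eqref{E:av} we get
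\[
(q-1)N\leq qn-qn'\,\frac{q-1}{q+1}.
\]
Hence $N-n<N/q\leq[n]$, so $n=N$. The inequality now reads $N\geq qn'(q-1)/(q+1)$. We also have $n'<N\leq qn'$. It follows that $N=qn'$: this is clear for prime $q$, and for $q\geq4$ it holds because $(q-1)/(q+1)>1/2$.

Now $h_{j-1}^{(1)}\Omega^N\in\cA_N$. Together with \eqref{E:ubound}, this shows that $w'=u_j^{1/N}$ lies in $\fo$ at every infinite place. Moreover $w'\mu=\kappa_j^{1/N}$ is integral. If $w'\in\FF_q$, then $(0,j]$ has the same type as $(0,j-1]$. Otherwise Lemma~\ref{L:torsion}(4) applies to $\mu$ and $w'$. Then the order of $\mu$ is a prime power, so $(0,j-1]$ is of type (I) and $(0,j]$ is of type (III).
\end{proof}

\subsection{Linear dependence of the deformation series}
Put $\Xi_m=\prod_{i=1}^m(t^{q^m}-\theta^{q^i})$ and $G_\mu=Tg_\mu$. Up to multiplying the $u_i$ by elements of $\FF_q^\times$, the basic pairs are as follows, with $e$ a power of $p$ and $0\ne\mu\in\Lambda$:
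\begin{align*}
\text{type (I):}\quad&\fs=(e,\,e(q-1),\dots,eq^{m-1}(q-1)),&&\bu=(\mu^e,1,\dots,1),&&m\geq0;\\
\text{type (II):}\quad&\fs=(e(q-1),\dots,eq^{m-1}(q-1)),&&\bu=(1,\dots,1),&&m\geq1.
\end{align*}

\begin{lemma}\label{L:basic}
\begin{enumerate}
\item A pair is basic if and only if all its nonempty tails are special.
\item For a basic pair, up to a factor in $\FF_q(t)^\times$, the series $\cL_0^\star$ equals $\Xi_m^eG_\mu(t^{q^m})^e$ in type \textup{(I)} and $\Xi_m^e$ in type \textup{(II)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Tails of basic pairs are basic. Conversely, suppose that all tails are special. Then each $(s_j,u_j)$ is special, being a head of a tail. In particular $u_j$ is integral.

Let $j\geq2$, and let $N$ be the least power of $p$ with $N\geq n_j$. By Proposition~\ref{P:newton} and \eqref{E:adm}, the bound \eqref{E:ubound} holds, so $N\leq qs_j/(q-1)$. If $(s_j,u_j)$ is of type (I), then $N\geq2s_j$, which forces $q=2$ and $u_j\in\oF\cap k_\infty$. So in all cases $u_j\in\FF_q^\times$, $s_j=e(q-1)$ for a power $e$ of $p$, and $e(q-1)<n_j\leq qe$. This excludes type (III).

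If $\ell\geq2$, then $\kappa_\ell=u_\ell\kappa_{\ell-1}^q$ is not constant, so the pair is of type (I). Then every $n_j$ is a power of $p$, so $n_j=qe=qn_{j-1}$ for $j\geq2$. Thus we may take $\ell=1$.

(2) For $m\geq0$ we have $T_1^{-q^m}\Xi_m^{(1)}=\Xi_m/(t^{q^m}-\theta^q)$, and for $m\geq1$ this equals $\Xi_{m-1}^q$. Also $G_\mu=G_\mu^{(1)}/T_1+\mu$. Hence
\begin{align*}
\Xi_m-T_1^{1-q^m}\Xi_m^{(1)}&=(t^{q^m}-t)\,\Xi_{m-1}^q,\\
\Xi_mG_\mu(t^{q^m})-T_1^{-q^m}\bigl(\Xi_mG_\mu(t^{q^m})\bigr)^{(1)}&=\mu\,\Xi_m.
\end{align*}
Take $e$-th powers and compare with \eqref{E:star}, by induction on the depth.
\end{proof}

\begin{theorem}\label{T:functional}
If $\cL_r$ lies in the $\ok(t)$-span of $1,\cL_1,\dots,\cL_{r-1}$, then $(\fs,\bu)$ is special.
\end{theorem}

\begin{proof}
We use induction on $r$. Let $j\leq r$ be maximal such that $(0,j-1]$ is special or empty. It suffices to show that $(0,j]$ is special, since maximality then gives $j=r$. Write $n=n_j$ and $F=F_j$, and let $Y$ and $M$ be as in the previous subsection.

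The series $\cL_0,\dots,\cL_{j-1}$ are rational. By induction, $1,\cL_j,\dots,\cL_{r-1}$ are linearly independent over $\ok(t)$. By hypothesis there are $Q_i,h\in\ok(t)$ with $Q_r=1$ and
\[
T^{n_r}h=\sum_{i=j}^r(-1)^{i-j}Q_i\cL_i.
\]
As in \cite{CPY19}, we compare this relation with its twist. Substitute $\cL_i=h_i^{(1)}+u_ih_{i-1}^{(1)}$ on the right, and subtract the twisted relation divided by $T_1^{n_r}$. The term $h_r^{(1)}$ cancels, and we obtain
\[
T^{n_r}h-h^{(1)}=Q_jF+\sum_{i=j}^{r-1}(-1)^{i-j}\bigl(Q_i-u_{i+1}Q_{i+1}-T_1^{n_i-n_r}Q_i^{(1)}\bigr)h_i^{(1)}.
\]
By linear independence, each bracket vanishes. So $Q_i=\cL_i^\star$ by \eqref{E:star}, and
\begin{equation}\label{E:key}
T^{n_r}h=h^{(1)}+\cL_j^\star F.
\end{equation}

\emph{Case 1: $j=r$.} Here $\cL_j^\star=1$. Let $N$ be the least power of $p$ with $N\geq n$. By Proposition~\ref{P:newton}, $\kappa_j$ is integral and $\|Y\|_0\leq q^{-N}$. By Lemma~\ref{L:rigid} and Proposition~\ref{P:level}, we have $N\leq M$, and $Y\in\cA_N$ at every infinite place. So Proposition~\ref{P:extend} applies.

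\smallskip
From now on let $j<r$. Since $\cL_j^\star,\dots,\cL_r^\star$ are rational, \eqref{E:inv} and the induction hypothesis show that $(i,r]$ is special for $j\leq i<r$. By Lemma~\ref{L:basic}, the tail $(j,r]$ is basic. Let $e$, $m$ and, in type (I), $\mu$ be its parameters. When $q=2$, $\mu=1$ and $m=0$, we regard it as being of type (II) with $m=1$.

Insert Lemma~\ref{L:basic}(2) into \eqref{E:key}, and absorb the factor from $\FF_q(t)^\times$ into $h$. Put $h=(\Xi_m^{(-1)})^ef$. As $T^{q^m}\Xi_m^{(-1)}=(t^{q^m}-\theta)\Xi_m$, we obtain
\begin{align}
T^n(t^{q^m}-\theta)^ef&=f^{(1)}+F\,G_\mu(t^{q^m})^e&&\text{in type (I)},\label{E:I}\\
T^{n-e}(t^{q^m}-\theta)^ef&=f^{(1)}+F&&\text{in type (II)}.\label{E:II}
\end{align}
Apply Proposition~\ref{P:newton} to $Tg_\mu=g_\mu^{(1)}+\mu$. At an infinite place, $g_\mu$ has no zero at any positive $x\neq1$. If $|\mu|=|\xi|$, it has none at $x=1$ either.

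\emph{Case 2: type \textup{(I)} with $m\geq1$, or type \textup{(II)} with $n>e$.} The equation has the form $Bf=f^{(1)}+F'$, where $B$ is a polynomial divisible by $T$. So $f\in\cR$. Fix an infinite place. For $x>1$, the gap of $F'$ is less than $n\leq\deg B=\delta_x^-(B)$. At $x=1$ the gap is $0$, while $\delta_1^-(B)=eq^m$. By Lemma~\ref{L:gap}, $Bf$ has no zero at $x=1$. But it vanishes at $\theta$, so this case is impossible.

\emph{Case 3: type \textup{(I)} with $m=0$.} Again $f\in\cR$. By Lemma~\ref{L:torsion}(2), choose an infinite place with $|\mu|=|\xi|$. By \eqref{E:I},
\[
Z:=f^{(1)}/T^e=T^nf-Fg_\mu^e\in\cR.
\]
Lemma~\ref{L:gap} applies to \eqref{E:I} for $x>1$, and gives $\|Z\|_1\leq\|Fg_\mu^e\|_1=\|T^nf\|_1$. At $x=1$, $Fg_\mu^e$ has one dominant exponent and $T^nf$ has at least two. So some dominant exponent of $T^nf$ is dominant for $Z$. However, by \eqref{E:slope},
\[
\delta_1^+(Z)=\delta_1^+(f^{(1)})-e<\delta_1^-(f)=\delta_1^-(T^nf).
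\]
This case is impossible as well.

\emph{Case 4: type \textup{(II)} with $n\leq e$.} Put $b=e-n$. Twist \eqref{E:II} $m$ times and multiply by $(T_1\cdots T_m)^b$. This gives $T^{\tilde n}\tilde h=\tilde h^{(1)}+\tilde F$, where
\[
\tilde n=eq^m-b,\qquad\tilde h=f^{(m)}\Gamma_m^b,\qquad\tilde F=F^{(m)}(T_1\cdots T_m)^b.
\]
At an infinite place, $T_i$ has its zero at $x=q^i$, and $F^{(m)}$ has no zero at $0<x<q^{m+1}$. Since $b<\tilde n$ and $n\leq\tilde n$, the function $\tilde F$ is $\tilde n$-admissible. Since $eq^m/2<\tilde n\leq eq^m$, the least power of $p$ not below $\tilde n$ is $eq^m$. Finally, $\Omega=T_1\cdots T_m\Omega^{(m)}$ gives
\[
\tilde F\Omega^{\tilde n}=Y^{(m)}\Theta,\qquad\Theta=\Pi^{eq^m}/(\Pi^{(m)})^e.
\]
Here $\Theta$ is entire, and it is a power series in $\theta^{-eq^{m+1}}$ with constant term $1$.

By Proposition~\ref{P:newton}, $\kappa_j$ is integral and $\|Y\|_0\leq q^{-e}$ at every infinite place. Suppose that $M<e$. At the place given by Lemma~\ref{L:rigid}, $Y^{(m)}\Theta$ is then a constant multiple of an $Mq^m$-rigid series. Proposition~\ref{P:level}(2) gives $\tilde n\leq Mq^m\leq eq^m/2$, which is false. So $e\leq M$. Proposition~\ref{P:level}(1) now gives $Y^{(m)}\Theta\in\cA_{eq^m}$, and hence $Y\in\cA_e$, at every infinite place. Proposition~\ref{P:extend} with $N=e$ shows that $(0,j]$ is special.
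\end{proof}

\section{Analytic continuation}\label{S:cont}
We now work over $\CC_v$, and write $v(t)$ for $v$ with $\theta$ replaced by $t$. Let $\cE$ be the ring of rigid analytic functions on $\{v(t)\neq0\}$ with at most a pole at $t=\infty$. The sets $U_\varrho=\{|v(t)|_v\geq\varrho\}\cup\{\infty\}$, for $\varrho<1$ in $|\CC_v^\times|_v$, are connected affinoids. So we may identify elements of $\cE$ with their expansions in $\laurent{\CC_v}{1/t}$. The ring $\cE$ is stable under twisting, and $f^{(1)}(\alpha^q)=f(\alpha)^q$. As in \cite{Ch23,Ts26}, we use the product
\[
\Omega_v=\prod_{i\geq1}\omega_i\in\cE,\qquad\omega_i=1-v^{q^i}/v(t).
\]
Let $\cM$ be the ring of $f\in\laurent{\CC_v}{1/t}$ such that $a\Omega_v^df\in\cE$ for some monic $a\in\FF_q[t]$ and some $d\geq0$. It contains $\cR$. Its elements are meromorphic functions, regular at $\theta^{q^{-i}}$ for all $i\geq0$.

\subsection{Analytic continuation of the deformation series}
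The next lemma includes a $v$-adic form of a residue formula for logarithms which goes back to Anderson (compare \cite{ANT20}).

\begin{lemma}\label{L:cont}
Let $G$ be the $t$-module given by $\rho_t=\theta I_d+\sN+\sE\tau$, where $\sN$ and $\sE$ have entries in $\cO_v$ and $\sN$ is nilpotent. For $\bx\in\cO_v^d$, let $\bg_\bx\in\laurent{\CC_v}{1/t}^d$ be the unique solution of
\[
(T-\sN)\bg=\sE\bg^{(1)}+\bx.
\]
Then $\bg_\bx^{(1)}\in\cM^d$. There is a monic $a\in\FF_q[t]$ with $|\rho_a(\bx)|_v<1$, and for any such $a$,
\[
\Res_{t=\theta}(a\bg_\bx)=\log_G(\rho_a(\bx)).
\]
\end{lemma}

\begin{proof}
The reductions of $G$ and $\bx$ are defined over a finite field, so $a$ exists. We have $\bg_\bx=\sum_{i\geq0}\rho_{t^i}(\bx)t^{-i-1}$, so $a\bg_\bx-\bg_{\rho_a(\bx)}$ is a polynomial. We may therefore assume that $a=1$ and $|\bx|_v<1$.

Put $S_0=(T-\sN)^{-1}$ and $S_i=S_0\sE S_{i-1}^{(1)}=S_{i-1}\sE^{(i-1)}S_0^{(i)}$. Then $\bg_\bx=\sum_iS_i\bx^{(i)}$. On $U_\varrho$, both $\omega_i$ and $\omega_i/T_i$ are analytic and bounded by $1/\varrho$. So $\Omega_v^dS_i^{(1)}$ is analytic there, and is $O(\varrho^{-di})$. Hence $\sum_i\Omega_v^dS_i^{(1)}\bx^{(i+1)}$ converges uniformly on each $U_\varrho$, and $\bg_\bx^{(1)}\in\cM^d$.

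The residue is $\sum_iP_i\bx^{(i)}$, where $P_i=\Res_{t=\theta}S_i$ and $P_0=I_d$. The matrix $(T-\sN)S_i$ is regular at $\theta$, and $S_i(T_i-\sN^{(i)})=S_{i-1}\sE^{(i-1)}$. Computing the residue of $tS_i$ from each of these gives
\[
(\theta+\sN)P_i=P_i(\theta^{q^i}+\sN^{(i)})+P_{i-1}\sE^{(i-1)}.
\]
This is the recursion that determines the coefficients of $\log_G$.
\end{proof}

\begin{proposition}\label{P:cont}
If $|\kappa_j|_v\leq1$ for all $j$, then $\cL_1,\dots,\cL_r\in\cM$. If $\bu\in\cO_v^r$, then also $\cL_i^\star\in\cM$ for all $i$, and the $v$-adic values of \cite{CM19} are given by
\[
\Li_\fs(\bu)_v=\cL_r(\theta),\qquad\Li^\star_{(s_r,\dots,s_1)}(u_r,\dots,u_1)_v=\cL_0^\star(\theta).
\]
\end{proposition}

\begin{proof}
Put $\eta_j=h_j/\kappa_j$. Then $\eta_0=1$ and $T^{n_j}\eta_j=\kappa_j^{q-1}\eta_j^{(1)}+\eta_{j-1}^{(1)}$. So the vector $(T^i\eta_j)_{1\leq j\leq r,\,0\leq i<n_j}$ satisfies an equation as in Lemma~\ref{L:cont}. Thus $h_j^{(1)}\in\cM$, and $\cL_j\in\cM$ by \eqref{E:h}.

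Let $\bu\in\cO_v^r$. The $t$-module $G$ of \cite[\S3.1]{CM19} has blocks of sizes $d_i=n_r-n_{i-1}$, and $\sN$ is the upper shift on each block. For $i\leq j$, the $(i,j)$ block of $\sE$ has $(-1)^{j-i}u_i\cdots u_{j-1}$ in its lower left corner. The $i$-th block of the point $\bv$ ends with $(-1)^{r-i}u_i\cdots u_r$. All other entries of $\sE$ and $\bv$ are zero. Iterating \eqref{E:star} shows that the $i$-th block of $\bg_\bv$ is
\[
(-1)^{r-i}\cL_{i-1}^\star\cdot(T^{-d_i},\dots,T^{-1})^{\mathrm{tr}}.
\]
So $\pm\cL_{i-1}^\star$ is an entry of $\sE\bg_\bv^{(1)}+\bv$, and lies in $\cM$.

By \cite[Def.~4.1.2]{CM19}, the star value is $(-1)^{r-1}/a(\theta)$ times the $d_1$-th coordinate of $\log_G(\rho_a(\bv))$. By Lemma~\ref{L:cont} it equals $\cL_0^\star(\theta)$. The value $\Li_\fs(\bu)_v$ is defined recursively from the star values by the specialization of \eqref{E:inv} at $t=\theta$ \cite[Def.~4.2.3]{CM19}. Hence it equals $\cL_r(\theta)$.
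\end{proof}

\begin{definition}
For $\bu\in(\ok^\times)^r$ with $|\kappa_j|_v\leq1$ for all $j$, we put $\Li_\fs(\bu)_v=\cL_r(\theta)$.
\end{definition}

\subsection{Lifting linear relations}
The following is a variant of Chen's $v$-adic form \cite[Thm.~2.2.2]{Ch23} of \cite[Thm.~3.1.1]{ABP04}. Our functions are not entire, so we include a proof. The method is that of \cite{ABP04}.

\begin{proposition}\label{P:ABP}
Let $\psi\in\cM^m$ be a column vector with $\psi^{(-1)}=\Phi\psi$, where $\Phi\in\GL_m(\ok[T,T^{-1}])$. Let $\pi_0\in\ok^m$ be a nonzero row vector with $\pi_0\psi(\theta)=0$. Then there is a row vector $P\in\ok(t)^m$, regular at $\theta$, with $P(\theta)=\pi_0$ and $P\psi=0$.
\end{proposition}

\begin{proof}
Let $K$ be a finite extension of $k$ over which $\Phi$ and $\pi_0$ are defined. Put
\[
\theta_i=\theta^{q^{-i}},\qquad\Phi_i=\Phi^{(1-i)}\cdots\Phi^{(-1)}\Phi,\qquad\pi_i=\pi_0^{(-i)}\Phi_i(\theta_i).
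\]
Then $\psi^{(-i)}=\Phi_i\psi$, and $\Phi_i(\theta_i)$ is invertible. So $\pi_i\neq0$ and $\pi_i\psi(\theta_i)=0$. The absolute logarithmic Weil height of $\Phi^{(-a)}(\theta_i)=\Phi(\theta_{i-a})^{(-a)}$ is $O(q^{-a})$ for $0\le a<i$. Hence the $\pi_i$ have bounded height.

Let $J$ be a large integer and $I=\{i\in\ZZ:2mJ\leq i<4mJ\}$. All constants below are independent of $J$.

\emph{The auxiliary vector.} We seek a nonzero row vector $Q$ of polynomials of degree less than $(2m-1)J$ such that $Q(\theta_i)\in\ok\pi_i$ for $i\in I$. This is a system of $2m(m-1)J$ linear equations of bounded height in $m(2m-1)J$ unknowns, over $K'=K^{1/q^{4mJ}}$.

Put $\delta=[K':k]$. Let each unknown range over the integral elements of $K'$ of absolute value at most $q^c$ at the infinite places. Since $K'\cong K$, the Riemann--Roch theorem shows that these form an $\FF_q$-space of dimension $c\delta+O(1)$. It also shows that each equation takes values in a space of dimension at most $(c+O(1))\delta$. So a nonzero solution $Q$ exists for some $c$ independent of $J$.

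Suppose that $E=Q\psi$ is nonzero, and let $\gamma$ be its leading coefficient at $t=\infty$.

\emph{Upper bound.} Choose $\Delta=a\Omega_v^d$ with $\Delta\psi\in\cE^m$. Then $f=\Delta E/\prod_{i\in I}(t-\theta_i)$ lies in $\cE$. It has leading coefficient $\gamma$ and degree at most $-J+O(1)$. Take $\varrho=|v|_v$. Where $|v(t)|_v=\varrho$ we have $|t|_v\leq1$ and
\[
|t-\theta_i|_v\geq|v(t)-v(\theta_i)|_v=\varrho^{q^{-i}}.
\]
So $|f|_v=O(1)$ there. For some integer $J'=J/\deg v+O(1)$, the function $v(t)^{J'}f$ is analytic on $U_\varrho$. The maximum principle and Cauchy's estimate on $|t|_v>1$ give $|\gamma|_v=O(\varrho^{J'})$.

\emph{Lower bound.} The $m+1$ rows $Q^{(-i)}\Phi_i$, $0\leq i\leq m$, are linearly dependent. Clear a fixed denominator and apply Cramer's rule. This gives a nontrivial relation $\sum_{i=0}^ma_iE^{(-i)}=0$, where the $a_i$ are polynomials. Their coefficients lie in the perfect closure of $K$, are integral, and are bounded at the infinite places. By the product formula in $K$, applied to a $q$-power, each nonzero coefficient $\alpha$ satisfies $c_1\leq|\alpha|_v\leq1$ for a constant $c_1>0$.

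The terms of top degree give $\sum_i\alpha_i\gamma^{q^{-i}}=0$ with such coefficients $\alpha_i$, not all zero. Two nonzero terms have the same absolute value. So $|\gamma|_v\geq c_2$ for a constant $c_2>0$.

For large $J$ the two bounds are incompatible, so $Q\psi=0$. As $\deg Q<\#I$, there is an $i\in I$ with $Q(\theta_i)=\beta\pi_i$ and $\beta\neq0$. Then $P=(\beta^{-1}Q\Phi_i^{-1})^{(i)}$ has the required properties.
\end{proof}

\section{$v$-adic vanishing principle for a single CMPL}\label{S:main}

\subsection{The vanishing principle}
We can now prove the result announced in the introduction.

\begin{theorem}\label{T:main}
Let $v\in A$ be a monic prime and $\fs\in\NN^r$. Let $\bu\in(\ok^\times)^r$ satisfy $|\kappa_j|_v\leq1$ for all $j$, as is the case when $\bu\in\cO_v^r$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Li_\fs(\bu)_v=0$.
\item[(ii)] $\Li_{(s_1,\dots,s_j)}(u_1,\dots,u_j)_v=0$ for all $1\leq j\leq r$.
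\item[(iii)] $\Li_\fs(\bu)_v$ is a $\ok$-linear combination of $1$ and the values $\Li_{(s_1,\dots,s_j)}(u_1,\dots,u_j)_v$ with $1\le j<r$.
\item[(iv)] $(\fs,\bu)$ is special in the sense of Definition~\ref{D:special}.
\end{enumerate}
If $\bu\in\cO_v^r$, they are also equivalent to
\begin{enumerate}
\item[(v)] $\Li^\star_{(s_r,\dots,s_1)}(u_r,\dots,u_1)_v=0$.
\end{enumerate}
In particular, $\Li_\fs(\bu)_v$ is transcendental over $k$ whenever $(\fs,\bu)$ is not special.
\end{theorem}

\begin{proof}
(iv)$\Rightarrow$(ii). By Proposition~\ref{P:rational}, $h_j\in\cR$. So $\cL_j=T^{n_j}h_j$ vanishes at $\theta$.

The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii) are trivial.

(iii)$\Rightarrow$(iv). Put $\psi=(1,\cL_1,\dots,\cL_r)^{\mathrm{tr}}$. By \eqref{E:h}, $\psi^{(-1)}=\Phi\psi$ for a triangular matrix $\Phi$ over $\ok[T^{-1}]$ with diagonal entries $T^{-n_j}$. By Propositions~\ref{P:cont} and~\ref{P:ABP}, $\cL_r$ lies in the $\ok(t)$-span of $1,\cL_1,\dots,\cL_{r-1}$. Theorem~\ref{T:functional} gives (iv).

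(ii)$\Rightarrow$(v). Specialize \eqref{E:inv}, with $i=0$, at $t=\theta$.

(v)$\Rightarrow$(iv). Let $S$ be the space of $P\in\ok(t)^{r+1}$ with $\sum_{i=0}^r(-1)^iP_i\cL_i^\star=0$. By \eqref{E:star}, Proposition~\ref{P:ABP} applies to $(\cL_0^\star,\dots,\cL_r^\star)^{\mathrm{tr}}$. So $S$ contains a vector $P$ with $P_0=1$. Define a map $\phi$ on $\laurent{\ok}{1/t}^{r+1}$ by
\[
\phi(P)_0=P_0^{(1)},\qquad\phi(P)_i=T_1^{-n_i}P_i^{(1)}+u_iT_1^{-n_{i-1}}P_{i-1}^{(1)}\quad(i\geq1).
\]
It preserves $S$ by \eqref{E:star}, and it fixes $(\cL_0,\dots,\cL_r)$ by \eqref{E:h}. It lowers the degree of any nonzero vector whose $0$-th entry vanishes. Hence $\phi^\nu(P)$ tends to $(\cL_0,\dots,\cL_r)$ in the $1/t$-adic topology.

Choose a $\ok(t)$-linear map $\chi\colon\laurent{\ok}{1/t}\to\ok(t)$ with $\chi(1)=1$. Applying it to the relation $\phi^\nu(P)\in S$ gives $\sum_i(-1)^i\phi^\nu(P)_i\,\chi(\cL_i^\star)=0$ for all $\nu$. In the limit, $\sum_i(-1)^i\cL_i\,\chi(\cL_i^\star)=0$. Since $\chi(\cL_r^\star)=1$, Theorem~\ref{T:functional} gives (iv).
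\end{proof}

\begin{remark}
By Lemma~\ref{L:basic}(1), the system \eqref{E:CM} holds exactly for the basic pairs. So the counterexamples to the question in \cite[\S1.3]{CM19} are exactly the special pairs with $\bu\in\cO_v^r$ that are not basic.
\end{remark}

We end with the $\infty$-adic counterpart. Call $(\fs,\bu)$ \emph{convergent} if $|u_i|_\infty<q^{s_iq/(q-1)}$ for all $i$. Let $\cP\subset\CC_\infty$ be the $\ok$-algebra generated by the values $\Li_\fs(\bu)$ of all convergent pairs. It contains $\tilde\pi$, since $\tilde\pi\in\FF_q^\times\theta\Li_1(\xi)$.

\begin{corollary}\label{C:infty}
For $(\fs,\bu)$ as in Theorem~\ref{T:main}, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Li_\fs(\bu)_v=0$.
\item[(b)] The pair is convergent and, with the empty CMPL read as $1$,
\[
\Li_\fs(\bu)\in\sum_{j=1}^rk\,\tilde\pi^{n_j}\Li_{(s_{j+1},\dots,s_r)}(u_{j+1},\dots,u_r).
\]
\item[(c)] The pair is convergent and $\Li_\fs(\bu)\in\tilde\pi\cP$.
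\end{enumerate}
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b). The pair is special, so it is convergent by Proposition~\ref{P:newton} and \eqref{E:adm}. Put $H_j=\cL_j\Omega^{n_j}$, where $\cL_j\in\cR$. As in \eqref{E:H},
\[
H_j=\gamma_j+\sum_{i\geq0}(u_j\Omega^{s_j})^{(i)}H_{j-1}^{(i+1)}.
\]
Here $\gamma_j\in\laurent{\FF_q}{1/t}$ is the coefficientwise reduction of $H_j$, which is also that of $\xi^{-n_j}h_j\in\cR$. So $\gamma_j\in\FF_q(t)$. Put $\gamma_0=1$, iterate the formula, and set $t=\theta$. Since $\Omega^{(i)}(\theta)=\Omega(\theta)/L_i$, we get
\[
0=H_r(\theta)=\sum_{j=0}^r\gamma_j(\theta)\,\Omega(\theta)^{n_r-n_j}\Li_{(s_{j+1},\dots,s_r)}(u_{j+1},\dots,u_r).
\]
Dividing by $\Omega(\theta)^{n_r}$ gives (b).

The implication (b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a). Choose a prime $v'$ at which all of the finitely many points occurring in the relation are integral. We use the following theorem of Chang, Chen and Mishiba \cite[\S1.3]{CCM22}: on the $\ok$-algebra generated by the star values of the convergent $v'$-integral pairs, the rule $\Li^\star_{\fs'}(\bu')\mapsto\Li^\star_{\fs'}(\bu')_{v'}$ defines a $\ok$-algebra homomorphism. By \cite[Lem.~4.2.1, Def.~4.2.3]{CM19}, it also sends CMPL values to their $v'$-adic counterparts. It kills $\tilde\pi$, because $\Li_1(\xi)_{v'}=0$. Hence $\Li_\fs(\bu)_{v'}=0$. By Theorem~\ref{T:main} for $v'$ the pair is special, and the same theorem for $v$ gives (a).
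\end{proof}

\end{document}
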